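\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Twisted modules and $C_2$-cofiniteness]{Twisted Modules and $C_2$-Cofiniteness\\ for Tame Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a vertex operator algebra $V$ tame if $\log\dim V_n=o(n/\log n)$ and its modes satisfy polynomial bounds. Every graded subquotient of a finitely strongly generated vertex superalgebra of CFT type, or of a $\mathcal W_{1+\infty}$-algebra, is tame. We prove that a tame vertex operator algebra which is simple or of CFT type has an irreducible admissible $g$-twisted module for every automorphism $g$ of finite order. We also prove Zhu's conjecture that rationality implies $C_2$-cofiniteness for tame holomorphic vertex operator algebras of CFT type. Neither finite strong generation nor unitarity is assumed. Both results come from a doubly exponential estimate for trace functions near $q=1$.
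\end{abstract}

\maketitle

\section{Introduction}

Twisted modules entered the theory of vertex operator algebras with the construction of the moonshine module by Frenkel, Lepowsky and Meurman \cite{FLM}, and every orbifold construction starts from them. Their existence is not a formal matter. Dong, Li and Mason \cite{DLM1} described them by an associative algebra $A_g(V)$, but the definition of this algebra does not show that it is nonzero. In \cite{DLM2}, extending the work of Zhu \cite{Z} on trace functions, they proved the following theorem.

\begin{thm}\label{dlm}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra and $g$ an automorphism of $V$ of finite order. Then $V$ has an irreducible $g$-twisted module.
\end{thm}

The $C_2$-cofiniteness is used to obtain differential equations, which carry a trace function from one cusp to another. Two long-standing conjectures concern the role of this condition. The first says that it is not needed for existence.

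\begin{conj}\label{conj-tw}
Let $V$ be a simple vertex operator algebra and $g$ an automorphism of $V$ of finite order. Then $V$ has a nonzero admissible $g$-twisted module, that is, $A_g(V)\ne0$.
\end{conj}

An existence statement for lower-bounded twisted modules of arbitrary grading-restricted vertex algebras appears in \cite{H2}. In that generality it requires an additional hypothesis (see Remark~\ref{swap}), and we do not use it.

The second conjecture goes back to \cite{Z}.

\begin{conj}\label{conj-zhu}
A rational vertex operator algebra is $C_2$-cofinite.
\end{conj}

In the case that $V$ is simple, of CFT type and finitely strongly generated, Conjecture~\ref{conj-zhu} was proved by Dong, Gao, Ren and Zhu \cite{DGRZ}. In the case that $V$ is simple and unitary, it was proved by Dong, Ren, Xu and Zhu \cite{DRXZ}. A rational vertex operator algebra is finitely generated \cite{DZ}, but whether it is finitely \emph{strongly} generated is left open in \cite{DGRZ}. The algebras in both papers have Cardy growth, $\log\dim V_n=O(\sqrt n)$.

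In the present paper, we study both conjectures without assuming finite strong generation, unitarity or Cardy growth. We work with the \emph{tame} vertex operator algebras of Definition~\ref{tame}. Tameness passes to graded subalgebras, quotients and tensor products. It holds for finitely strongly generated vertex superalgebras of CFT type, and hence for all their cosets, kernels of screening operators and other graded subquotients, whatever generators these may need. It also holds for all graded subquotients of the $\mathcal W_{1+\infty}$-algebras, whose growth is $\exp(Cn^{2/3})$.

We prove Conjecture~\ref{conj-tw} for all tame $V$ (Theorem~\ref{main-tw}). When $V$ is a subquotient, the automorphism is not required to come from the ambient algebra. We then prove Conjecture~\ref{conj-zhu} for tame $V$ of CFT type which are holomorphic, meaning that $V$ is the only irreducible admissible $V$-module (Theorem~\ref{main-zhu}). These results do not settle the conjectures in full. We do not treat algebras which are not tame, and our proof of the second result does not extend to algebras with several irreducible modules.

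Near $q=1$, a trace function satisfies the defining relations of a Zhu algebra up to exponentially small errors. This fact is used, for $g=1$, in \cite{DGRZ,DRXZ}. Without finite strong generation the errors involve new vectors and the equations do not close. Our method is to iterate them anyway, an exponentially large number of times. This is possible because the zero mode of a $k$-fold product has eigenvalues of size at most $(n+k)^{Ck}$ on $V_n$. The resulting error is doubly exponentially small, and the maximum principle shows that it is zero.

This paper is organized as follows. In Section~\ref{sec2}, we define tameness and give examples. In Section~\ref{sec3}, we recall twisted Zhu algebras and estimate trace functions. We prove the existence of twisted modules in Section~\ref{sec4}. In Section~\ref{sec5}, we prove modular invariance and $C_2$-cofiniteness in the holomorphic case. Three analytic lemmas are proved in the appendix.

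\section{Tame vertex operator algebras}\label{sec2}

We write $Y(u,x)=\sum_{j\in\Z}u_jx^{-j-1}$. In this section, a graded vertex superalgebra is a vertex superalgebra $U=\bigoplus_{n\in\frac12\Z}U_n$ with $\dim U_n<\infty$, $U_n=0$ for $n$ sufficiently negative, and $\wt u_jv=\wt u+\wt v-j-1$. It is of \emph{CFT type} if $U_n=0$ for $n<0$ and $U_0=\C\one$. A vertex operator algebra is always graded by $L(0)$.

\begin{defn}\label{tame}
A graded vertex superalgebra $U$ is \emph{tame} if it satisfies the following conditions:
\begin{enumerate}
\item The \emph{growth condition}: $\log(1+\dim U_n)=o(n/\log n)$ as $n\to\infty$.
\item The \emph{mode condition}: For every finite set $X$ of homogeneous vectors there is a constant $C$ with the following property. For every $N\ge2$, there are norms on the spaces $U_n$, $n\le N$, for which every mode $u_j\colon U_k\to U_l$ with $u\in X$ and $k,l\le N$ has norm at most $N^C$.
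\end{enumerate}
\end{defn}

\begin{rema}
The norms may depend on $X$ and $N$, and no invariant form is involved. A unitary vertex operator algebra which is energy-bounded in the sense of \cite{CKLW} satisfies the mode condition with its Hilbert space norm.
\end{rema}

\begin{prop}\label{closure}
Graded subalgebras, quotients by graded ideals and finite tensor products of tame vertex superalgebras are tame.
\end{prop}

\begin{proof}
The growth condition is clearly preserved. For a subalgebra we restrict the norms. For a quotient we lift $X$ and use the quotient norms. On $(U\otimes U')_n$ we use the sum of the projective tensor norms of the spaces $U_k\otimes U'_{n-k}$. On each of these spaces, a mode of $u\otimes u'$ is a sum of $O(N)$ tensor products of modes between spaces of weight at most $N+O(1)$.
\end{proof}

Let $U$ be of CFT type and strongly generated by a set $\mathcal G$ of vectors of positive weight, homogeneous for the weight and the parity, with finitely many of each weight. A \emph{monomial} is a product of modes of elements of $\mathcal G$. Its \emph{degree} is the sum of the weights of these elements, counted with multiplicity. It is \emph{normal} if all modes with negative index stand to the left of all modes with nonnegative index.

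By the formula for a normally ordered product, a mode of a fixed homogeneous vector $u$ is a sum of normal monomials of degree at most $\wt u$. Between spaces of weight at most $\Lambda$, only monomials with indices of size $O(\Lambda)$ contribute. So the sum of the absolute values of their coefficients is bounded by a power of $\Lambda$.

\begin{prop}\label{straight}
Suppose that there is a constant $C>0$ with the following property. Let $\Lambda\ge2$, $a,b\in\mathcal G$, $j\ge0>k$ and $n+\wt a+\wt b-k-1\le\Lambda$. Then on $U_n$ the supercommutator $[a_j,b_k]$ is equal to a combination $\sum_Mc_MM$ of normal monomials, where $\deg M=\wt a+\wt b-e_M$ with $e_M\ge1$, and
\begin{equation}\label{star}
\sum_M|c_M|\Lambda^{-Ce_M}\le1.
\end{equation}
Then $U$ satisfies the mode condition.
\end{prop}

\begin{proof}
Fix $\Lambda\ge 2$ and put $\lambda=\Lambda^{C+2}$. The space $U_n$ is spanned by finitely many vectors $w\one$, where $w$ is a monomial with only negative indices. Define
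\[
\|v\|=\inf\Big\{\sum_w|c_w|\lambda^{\deg w}\ \Big|\ v=\sum_wc_ww\one\Big\}.
\]
This is a norm, and $\|b_kv\|\le\lambda^{\wt b}\|v\|$ for $b\in\mathcal G$ and $k<0$. We claim that
\begin{equation}\label{ann}
\|a_jv\|\le\lambda^{\wt a}\|v\|\qquad\text{for }a\in\mathcal G,\ j\ge0,\ v\in U_n,\ n+\wt a\le\Lambda.
\end{equation}

We use induction on $n+\wt a$. It suffices to bound $\|a_jw\one\|$ by $\lambda^{\wt a+\deg w}$ when $w\one\in U_n$. The monomial $w$ has at most $2\Lambda$ factors. So $a_jw\one$ is a sum of at most $2\Lambda$ terms $\pm w''[a_j,b_k]w'\one$, where $w=w''b_kw'$. Let $M$ be one of the normal monomials in $[a_j,b_k]$. Then
\[
\wt(w'\one)+\deg M\le n+\wt a-1.
\]
A mode of $a'\in\mathcal G$ with nonnegative index raises the weight by less than $\wt a'$. Hence the induction hypothesis applies in turn to each such mode in $M$, and
\[
\|w''Mw'\one\|\le\lambda^{\wt a+\deg w-e_M}.
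\]
By \eqref{star}, $\sum_M|c_M|\lambda^{-e_M}\le\Lambda^{-2}\le(2\Lambda)^{-1}$. This proves \eqref{ann}.

Given $X$ and $N$, take $\Lambda=N+\max_{u\in X}\wt u$. A normal monomial in a mode of $u\in X$ then has norm at most $\lambda^{\wt u}$ on $U_k$ for $k\le N$. The discussion before the proposition completes the proof.
\end{proof}

\begin{cor}\label{examples}
Let $U$ be a finite tensor product of finitely strongly generated vertex superalgebras of CFT type and of vacuum vertex algebras $\mathcal W_{1+\infty}$ of arbitrary complex central charges. Then every graded subquotient of $U$ is tame.
\end{cor}

\begin{proof}
By Proposition~\ref{closure}, we need only consider a single factor.

Suppose that $\mathcal G$ is finite. The Poincar\'e--Birkhoff--Witt spanning set gives $\log\dim U_n=O(\sqrt n)$. We have $[a_j,b_k]=\sum_{i\ge0}\binom ji(a_ib)_{j+k-i}$, and only finitely many vectors $a_ib$ occur. They have weight at most $\wt a+\wt b-1$. If the commutator is nonzero on $U_n$, then $j$ and $k$ are $O(\Lambda)$. So \eqref{star} holds for $C$ sufficiently large.

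The algebra $\mathcal W_{1+\infty}$ has character $\prod_{n\ge1}(1-q^n)^{-n}$ and is strongly generated by vectors $J^r$ of weight $r+1$, $r\in\N$. The mode $J^r_j$ corresponds to the differential operator $-\xi^j\partial_\xi^r$; see \cite{FKRW}. Write $(j)_i$ for the falling factorial. Up to signs, $[J^r_j,J^{r'}_k]$ is the sum of the terms
\[
\Big(\binom ri(k)_i-\binom{r'}i(j)_i\Big)J^{r+r'-i}_{j+k-i},\qquad i\ge1,
\]
and of a scalar of absolute value at most $|c|\,|(j)_{r'+1}(k)_r|$. In the range of Proposition~\ref{straight}, we may assume $r,r',j,|k|\le\Lambda$. The $i$-th term has $e_M=i+1$ and a coefficient of absolute value at most $2(2\Lambda^2)^i$. The scalar has $e_M=r+r'+2$ and absolute value at most $|c|(2\Lambda)^{r+r'+1}$. Thus \eqref{star} holds for $C$ sufficiently large. Finally, $\log\dim U_n=O(n^{2/3})$.
\end{proof}

\section{Twisted Zhu algebras and trace functions}\label{sec3}

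From now on, $V$ is a tame vertex operator algebra with conformal vector $\omega$, central charge $c$ and lowest weight $n_0\le0$, and $g$ is an automorphism of order $T$. For $\alpha\in\frac1T\Z/\Z$, let
\[
V^\alpha=\{v\in V\mid gv=e^{-2\pi i\alpha}v\}.
\]
In formulas we take $0\le\alpha<1$. The opposite sign convention replaces $g$ by $g^{-1}$ and does not affect our theorems.

We first recall the construction of \cite{DLM1}. Let $O_g(V)$ be spanned by the vectors
\[
\res_x\frac{(1+x)^{\wt u-1+\delta+\alpha}}{x^{1+\delta}}Y(u,x)v,
\]
where $u\in V^\alpha$ is homogeneous, $v\in V$, and $\delta$ is $1$ if $\alpha=0$ and $0$ otherwise. Then $A_g(V)=V/O_g(V)$ is an associative algebra whose unit is the class of $\one$. Its irreducible modules are exactly the top levels of the irreducible admissible $g$-twisted $V$-modules. For $g=1$ we write $A(V)=V/O(V)$.

Let $Y[u,z]=Y(e^{zL(0)}u,e^z-1)$. By \cite{Z,H1}, there is an operator $R=\exp\big(\sum_{j\ge1}r_jL(j)\big)$, with $r_j\in\C$, such that
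\[
RY(u,z)v=Y[Ru,z]Rv,\qquad R\omega=\omega-\frac c{24}\one.
\]
It commutes with $g$ and fixes $\one$. Put
\[
f(z)=\frac{e^z}{e^z-1},\qquad K_0(z)=\frac{e^z}{(e^z-1)^2},\qquad K_\alpha(z)=\frac{e^{\alpha z}}{e^z-1}\quad(0<\alpha<1).
\]
The substitution $x=e^z-1$ shows that
\begin{equation}\label{Otilde}
\widetilde O_g:=R^{-1}O_g(V)=\operatorname{span}\{\res_zK_\alpha(z)Y(u,z)v\mid u\in V^\alpha,\ v\in V\}.
\end{equation}

For homogeneous $u$, let $o_m(u)=u_{\wt u-1+m}$. Extend $o_m$ linearly and put $u(m)=o_m(Ru)$. This operator lowers the weight by $m$. The same substitution in the Jacobi identity gives
\begin{align}
[u(m),v(p-m)]&=\sum_{j\ge0}\frac{m^j}{j!}(u_jv)(p),\label{comm}\\
\big(\res_zf(z)Y(u,z)v\big)(p)&=\sum_{m\le0}u(m)v(p-m)+\sum_{m\ge1}v(p-m)u(m).\label{normal}
\end{align}
We also have $(L(-1)u)(0)=0$, because $RL(-1)=(L(-1)+L(0))R$.

For $\re t>0$, put $q=e^{-t}$ and
\[
Z(v;t)=\tr_V v(0)\,g\,q^{L(0)}.
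\]
This depends only on the component of $v$ in $V^0$. If an operator on $V_n$ commutes with $g$, then the trace of its product with $g$ is at most $\dim V_n$ times its spectral radius in absolute value. So, by tameness, $Z(v;t)$ converges absolutely and is holomorphic in $t$. The same applies to the traces of products of two modes below.

The next lemma is a form of the recursion of \cite{Z,DLM2}. We include the proof since we shall need its formulas.

\begin{lem}\label{elliptic}
Let $u\in V^\alpha$, $v\in V^{-\alpha}$ and $\mu=e^{2\pi i\alpha}$. Let $k(z)$ be meromorphic, with poles only in $2\pi i\Z+t\Z$, and assume that $k(z+2\pi i)=k(z)$ and $k(z+t)=\mu k(z)$. Then
\[
Z(\res_zk(z)Y(u,z)v;t)=0.
\]
\end{lem}

\begin{proof}
Let $t_m=\tr_Vu(m)v(-m)gq^{L(0)}$ and $t'_m=\tr_Vv(-m)u(m)gq^{L(0)}$. Cyclicity of the trace gives $t'_m=\mu q^mt_m$. By \eqref{comm},
\begin{equation}\label{tm}
(1-\mu q^m)t_m=Z(\res_ze^{mz}Y(u,z)v;t).
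\end{equation}
For $|\re z|<\re t$, define
\[
S_t(z)=f(z)-\sum_{m\le0}\frac{e^{mz}}{1-\mu q^m}-\sum_{m\ge1}\frac{\mu q^me^{mz}}{1-\mu q^m},
\]
where the term $m=0$ is omitted if $\mu=1$. By \eqref{normal} and \eqref{tm},
\begin{equation}\label{recursion}
Z(\res_zS_t(z)Y(u,z)v;t)=\begin{cases}0,&\mu\ne1,\\ t_0,&\mu=1.\end{cases}
\end{equation}
Expand $f$ in powers of $e^{-z}$ for $\re z>0$ and in powers of $e^z$ for $\re z<0$. We find $S_t(z+t)=\mu S_t(z)$ if $\mu\ne1$, and $S_t(z+t)=S_t(z)+1$ if $\mu=1$. Thus $S_t$ extends meromorphically, with simple poles at the lattice points.

By Liouville's theorem, $k$ is a linear combination of $S_t,S_t',S_t'',\dots$ if $\mu\ne1$, and of $1,S_t',S_t'',\dots$ if $\mu=1$. The derivatives of $S_t$ are obtained from \eqref{recursion} by replacing $u$ with $L(-1)^ju$, for which $t_0=0$ when $j\ge1$. The constant function is covered by \eqref{tm} with $m=0$.
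\end{proof}

Given a finite set $X$ of homogeneous vectors, a \emph{word of length $r$} in $X$ is a vector
\[
u^1_{j_1}\cdots u^r_{j_r}\one,\qquad u^i\in X,\quad j_i\ge-1.
\]
The following estimate is the main point. Its constant does not depend on the length.

\begin{prop}\label{word}
There is a constant $C$, depending only on $X$, such that for every word $v$ of length $r\ge1$ the spectral radius of $v(0)$ on $V_n$ is at most $(n-n_0+r+1)^{Cr}$.
\end{prop}

\begin{proof}
Let $\Delta\ge1$ bound the weights of the elements of $X$, and put $d=r\Delta-n_0$. A word of length $i$ has weight at most $i\Delta$. So $u_jw=0$ if $u\in X$, $w$ is a word of length less than $r$, and $j\ge d$.

Put $L=d^2$ and $N=\max(n,2)+rL$. Apply the mode condition to the homogeneous components of the vectors $Ru$, $u\in X$. We obtain norms for which the operators $u(m)$, between spaces of weight at most $N$, have norm at most $\rho=N^{C_1}$. For $\Lambda\le N$, let $\|w\|_\Lambda$ be the largest norm of an operator $w(p)\colon V_k\to V_{k-p}$ with $k,k-p\le\Lambda$. Note that $\|\one\|_N=1$.

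Let $u\in X$, let $w$ be a word of length less than $r$, and let $k,k-p\le\Lambda-L$. For an integer $m$ with $|m|\le L$, both terms of $[u(m),w(p-m)]$, restricted to $V_k$, pass only through weights at most $\Lambda$. So this commutator has norm at most $2\rho\|w\|_\Lambda$. By \eqref{comm}, it is a polynomial in $m$ of degree less than $d$, whose $j$-th derivative at $0$ is $(u_jw)(p)$. Lemma~\ref{markov} gives
\begin{equation}\label{pos}
\|u_jw\|_{\Lambda-L}\le4\rho\|w\|_\Lambda\qquad(j\ge0).
\end{equation}

Next write $f(z)=z^{-1}+\sum_{j\ge0}f_jz^j$, where $|f_j|\le1$. Then
\[
u_{-1}w=\res_zf(z)Y(u,z)w-\sum_{0\le j<d}f_ju_jw.
\]
In each of the two sums in \eqref{normal}, the intermediate weight is at most $\max(k,k-p)$, and at most $N-n_0+1$ terms are nonzero. Together with \eqref{pos}, this gives
\[
\|u_{-1}w\|_{\Lambda-L}\le\big(2(N-n_0+1)+4d\big)\rho\|w\|_\Lambda.
\]
After $r$ steps we have a bound for $\|v\|_{N-rL}$, and $N-rL\ge n$. The factor in each step is bounded by a fixed power of $n-n_0+r+1$. This proves the proposition.
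\end{proof}

\begin{cor}\label{apriori}
There is a constant $C$, depending only on $X$, with the following property. For every $\varepsilon>0$ and all sufficiently large $\eta$,
\[
|Z(v;t)|\le(2r\eta)^{Cr}\exp(e^{\varepsilon\eta})\,e^{-n_0\re t}
\]
whenever $\re t\ge2/\eta$ and $v\in V^0$ is a word of any length $r\ge1$ in $X$.
\end{cor}

\begin{proof}
Put $\nu=n-n_0$. For $\eta\ge1$ we have
\[
\sup_{\nu\ge0}(\nu+r+1)^{Cr}e^{-\nu/\eta}\le e^{(r+1)/\eta}(Cr\eta)^{Cr}\le(2r\eta)^{C'r}.
\]
It remains to bound $\sum_\nu\dim V_{n_0+\nu}\,e^{-\nu/\eta}$. By the growth condition, for large $\eta$ and $\nu\ge e^{\varepsilon\eta/2}$ we have $\dim V_{n_0+\nu}\le e^{\nu/(2\eta)}$. These terms contribute $O(\eta)$. The other terms contribute $\exp(O(e^{\varepsilon\eta/2}))$. So the sum is at most $\exp(e^{\varepsilon\eta})$ for large $\eta$.
\end{proof}

\section{Existence of twisted modules}\label{sec4}

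In this section, we study trace functions near $q=1$. For $\re\sigma>0$, put
\begin{equation}\label{dual}
t=\frac{4\pi^2}\sigma,\qquad s=\frac t{2\pi i}=-\frac{2\pi i}\sigma,\qquad \Psi(v;\sigma)=Z(s^{L(0)}v;t).
\end{equation}
We write $\eta=\re\sigma$ and use the sector
\[
\Sigma=\{\sigma\ne0\mid|\arg\sigma|\le\pi/4\}.
\]
For $\sigma\in\Sigma$ we have $2\pi^2/\eta\le\re t\le4\pi^2/\eta$.

We say that a linear functional $\Psi$ on $V$ is \emph{$\sigma$-elliptic} if
\[
\Psi(\res_yk(y)Y(u,y)v)=0
\]
for all $u\in V^\alpha$, $v\in V^{-\alpha}$ and all meromorphic $k$ with poles only in $2\pi i\Z+\sigma\Z$ such that $k(y+\sigma)=k(y)$ and $k(y+2\pi i)=e^{2\pi i\alpha}k(y)$. Since $s^{L(0)}Y(u,y)v=Y(s^{L(0)}u,sy)s^{L(0)}v$, Lemma~\ref{elliptic} with $z=sy$ shows that $\Psi(\,\cdot\,;\sigma)$ is $\sigma$-elliptic.

\begin{prop}\label{small}
Let $e\in\widetilde O_g\cap V^0$. There are a constant $C$ and a finite set $\mathcal P$ of pairs of homogeneous vectors $(a,b)\in\bigcup_\alpha V^\alpha\times V^{-\alpha}$ with the following property. For $\eta\ge3$ there are numbers $c^{ab}_{lj}(\sigma)$, of absolute value at most $Ce^{-\eta/T}$, such that
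\begin{equation}\label{key}
\Psi\big(\res_yf(y)Y(e,y)x\big)=\sum_{(a,b)\in\mathcal P}\ \sum_{l\ge0}\ \sum_{j\ge-1}c^{ab}_{lj}(\sigma)\,\Psi(a_lb_jx)
\end{equation}
for every $x\in V^0$ and every $\sigma$-elliptic $\Psi$.
\end{prop}

\begin{proof}
By \eqref{Otilde} and linearity, we may assume that $e=\res_zK(z)Y(a,z)b$, where $K=K_\alpha$ and $a\in V^\alpha$, $b\in V^{-\alpha}$ are homogeneous. Expand $f(y)K(z-y)$ in two ways:
\[
f(y)K(z-y)=\sum_{j\ge-1}k_j(z)y^j,\qquad f(y)K(z-y)=\sum_{j\ge0}\tilde k_j(y)z^j.
\]
The Jacobi identity gives
\begin{equation}\label{jacobi}
\res_yf(y)Y(e,y)x=\sum_{j\ge-1}\res_zk_j(z)Y(a,z)b_jx-\sum_{j\ge0}\res_y\tilde k_j(y)Y(b,y)a_jx,
\end{equation}
and both sums are finite.

The functions $k_j$ and $\tilde k_j$ are meromorphic with poles only in $2\pi i\Z$. Translation by $2\pi i$ multiplies them by $e^{2\pi i\alpha}$ and $e^{-2\pi i\alpha}$, respectively. In the region $|\re z|\ge1$, the function $f$ is bounded and $|K(z)|\le C_1e^{-|\re z|/T}$. Cauchy's estimate on the unit circle therefore gives
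\[
|k_j(z)|,\ |\tilde k_j(z)|\le C_2e^{-|\re z|/T}\qquad(|\re z|\ge2),
\]
where $C_2$ is independent of $j$.

Hence $\sum_{n\in\Z}k_j(z+n\sigma)$ converges to a function to which the definition of $\sigma$-ellipticity applies. For $\eta\ge3$, the part $\sum_{n\ne0}k_j(z+n\sigma)$ is holomorphic on $|z|\le1$ and bounded there by $C_3e^{-\eta/T}$. Its Taylor coefficients $r_{lj}$ satisfy the same bound, and
\[
\Psi(\res_zk_j(z)Y(a,z)b_jx)=-\sum_{l\ge0}r_{lj}\Psi(a_lb_jx).
\]
The second sum in \eqref{jacobi} is treated in the same way, with the pair $(b,a)$.
\end{proof}

\begin{prop}\label{vanish}
If $A_g(V)=0$, then $Z(v;t)=0$ for all $v\in V$.
\end{prop}

\begin{proof}
We have $\one\in\widetilde O_g$. For $e=\one$, the left-hand side of \eqref{key} is $\Psi(x)$, and the vectors on the right-hand side again lie in $V^0$. So the identity can be iterated.

Fix a homogeneous $x\in V^0$. Let $X$ consist of $x$ and the vectors occurring in $\mathcal P$. Apply \eqref{key} $k$ times. We obtain $\Psi(x;\sigma)$ as a linear combination of values $\Psi(v;\sigma)$, where $v$ is a word of length $2k+1$ in $X$. All the weights involved are $O(k)$. So each step produces $O(k^2)$ nonzero terms from a given one, each with a coefficient of size $O(e^{-\eta/T})$.

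Let $\sigma\in\Sigma$ with $\eta$ large. Then $|s|\le1$, so $|\Psi(v;\sigma)|\le|s|^{n_0}|Z(v;t)|$ for homogeneous $v$. Corollary~\ref{apriori} now gives
\[
|Z(x;t)|\le\big((2k\eta)^Ce^{-\eta/T}\big)^k\exp(e^{\varepsilon\eta})\qquad\text{for all }k\ge1.
\]
Here $C$ is independent of $k$, $\sigma$ and $\varepsilon$, and has been enlarged to absorb the fixed powers of $|s|$.

Take $\kappa=1/(2CT)$, $\varepsilon=\kappa/2$ and $k=\lceil e^{\kappa\eta}\rceil$. For large $\eta$, the expression raised to the $k$-th power is at most $e^{-2}$. Therefore
\[
|Z(x;4\pi^2/\sigma)|\le\exp(-e^{\kappa\eta})
\]
for $\sigma\in\Sigma$ with $\eta$ large. By Lemma~\ref{phragmen}, $Z(x;t)$ vanishes identically.
\end{proof}

\begin{thm}\label{main-tw}
Let $V$ be a tame vertex operator algebra and $g$ an automorphism of finite order. Assume that $V$ is simple or that $V_0=\C\one$. Then $A_g(V)\ne0$, and $V$ has an irreducible admissible $g$-twisted module.
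\end{thm}

\begin{proof}
If $V_0=\C\one$, the coefficient of $q^0$ in $Z(\one;t)$ is $1$. If $V$ is simple, then $V_{n_0}$ is a finite-dimensional irreducible $A(V)$-module \cite{Z}. By Burnside's theorem, there is $v\in V$ such that $v(0)=g^{-1}$ on $V_{n_0}$. The coefficient of $q^{n_0}$ in $Z(v;t)$ is then $\dim V_{n_0}$.

In both cases Proposition~\ref{vanish} shows that $A_g(V)\ne0$. A nonzero unital algebra has an irreducible module, and by \cite{DLM1} this is the top level of an irreducible admissible $g$-twisted module.
\end{proof}

\begin{cor}
The conclusion of Theorem~\ref{main-tw} holds for every automorphism of finite order of $V$ in each of the following cases:
\begin{enumerate}
\item $V$ is a nonzero vertex operator algebra which is a graded subquotient of an algebra $U$ as in Corollary~\ref{examples}.
\item $V_0=\C\one$, and every finitely generated vertex subalgebra of $V$ containing $\omega$ is tame.
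\end{enumerate}
\end{cor}

\begin{proof}
In the first case, $V$ is tame and of CFT type. In the second case, a relation $\one\in O_g(V)$ would involve finitely many homogeneous eigenvectors of $g$. It would then hold in the $g$-stable subalgebra generated by these vectors and $\omega$, contrary to Theorem~\ref{main-tw}.
\end{proof}

\begin{rema}\label{swap}
Some hypothesis such as simplicity is necessary. Let $V=U\oplus U$ and let $g$ exchange the summands. The vector $e=(\one,-\one)$ satisfies $ge=-e$, $L(-1)e=0$ and $e_{-1}e=\one$. On a $g$-twisted module its vertex operator is constant and involves only half-odd-integral powers of the variable, so it is zero. Then the vertex operator of $\one$ is zero, and so is the module.
\end{rema}

\section{Modular invariance and $C_2$-cofiniteness in the holomorphic case}\label{sec5}

In this section, $g=1$ and $V$ is a tame vertex operator algebra of CFT type with $\dim A(V)=1$. The last condition holds if $V$ is rational and holomorphic, because $A(V)$ is then semisimple with $V_0$ as its only irreducible module \cite{Z,DLM1}.

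Since $\omega$ acts as zero on $V_0$, we have $\omega\in O(V)$. Hence every nonzero submodule of $V$ has lowest weight $0$, and $V$ is simple. The contragredient module is irreducible and so isomorphic to $V$. Thus $V$ has a nondegenerate symmetric invariant bilinear form $(\,,\,)$ with $(\one,\one)=1$; see \cite{FHL}.

Put $\chi(v;t)=e^{ct/24}Z(v;t)$. We write $\chi(v,\tau)$ for its value at $t=-2\pi i\tau$. We shall use the function $S_t$ of Lemma~\ref{elliptic} with $\mu=1$, namely
\begin{equation}\label{S}
S_t(z)=f(z)-\sum_{m\ge1}\frac{q^m}{1-q^m}(e^{mz}-e^{-mz}).
\end{equation}

\begin{prop}\label{modular}
There is a constant $\gamma$ such that $\chi(v,-1/\tau)=\gamma\,\tau^{\wt v}\chi(v,\tau)$ for all homogeneous $v\in V$.
\end{prop}

\begin{proof}
Since $\omega(0)=L(0)-c/24$, formula \eqref{recursion} gives
\begin{equation}\label{ode}
\frac{\partial}{\partial t}\chi(v;t)=-\chi(\res_zS_t(z)Y(\omega,z)v;t).
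\end{equation}
With $t$ and $s$ as in \eqref{dual}, put $\chi^*(v;\sigma)=\chi(s^{L(0)}v;t)$. The chain rule and \eqref{ode} give
\[
\frac{\partial}{\partial\sigma}\chi^*(v;\sigma)=-\chi^*(\res_yH(y)Y(\omega,y)v;\sigma),\qquad H(y)=\frac y\sigma+sS_t(sy).
\]
The function $H$ has simple poles of residue $1$ at the points of $2\pi i\Z+\sigma\Z$. It satisfies $H(y+2\pi i)=H(y)$ and $H(y+\sigma)=H(y)+1$. Hence $H-S_\sigma$ is constant. This constant contributes a multiple of $\chi^*(L(-1)v;\sigma)=0$. Thus $\chi^*(\,\cdot\,;\sigma)$ and $\chi(\,\cdot\,;\sigma)$ satisfy the same differential equation in $\sigma$, and both are $\sigma$-elliptic.

Let $\Phi$ be $e^{-c\sigma/24}$ times a linear combination of these two functionals, with constant coefficients. Put $e=\omega+\frac c{24}\one$. Then $Re=\omega$, so $e\in\widetilde O_1$, and
\[
\frac{\partial}{\partial\sigma}\Phi(x)=-\Phi\big(\res_yf(y)Y(e,y)x\big)-\Phi\big(\res_y(S_\sigma-f)(y)Y(\omega,y)x\big).
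\]
For $\eta\ge3$, the function $S_\sigma-f$ is holomorphic and $O(e^{-\eta})$ on $|y|\le1$, by \eqref{S}. Apply Proposition~\ref{small} to the first term, and add the pair $(\omega,\one)$ to $\mathcal P$ to account for the second. We obtain
\begin{equation}\label{system}
\frac{\partial}{\partial\sigma}\Phi(x)=\sum_{(a,b)\in\mathcal P}\ \sum_{l\ge0}\ \sum_{j\ge-1}c^{ab}_{lj}(\sigma)\Phi(a_lb_jx),\qquad|c^{ab}_{lj}(\sigma)|\le Ce^{-\eta}.
\end{equation}

Fix a homogeneous $x$. Let $\mathcal F_k$ be the set of functions $\Phi(v)$, where $v$ is obtained from $x$ by applying $k$ operators $a_lb_j$ as in \eqref{system}. It is finite, since these operators give zero unless $l,j=O(k)$. Condition (1) of Lemma~\ref{gronwall} follows from \eqref{system}. Condition (2) follows from Corollary~\ref{apriori}, applied at the two points $4\pi^2/\sigma$ and $\sigma$. Hence $\Phi(x)$ has a limit $\ell_\Phi(x)$ as $\sigma\to\infty$ in $\Sigma$.

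Periodizing $K_0$ as in the proof of Proposition~\ref{small} gives
\[
\Phi(\res_yK_0(y)Y(u,y)v)=\sum_{l\ge0}O(e^{-\eta})\,\Phi(u_lv).
\]
So the linear functional $\ell_\Phi$ vanishes on $\widetilde O_1$, which has codimension one. For $\Phi=e^{-c\sigma/24}\chi$ we have $\ell_\Phi(\one)=1$. We can therefore choose $\gamma$ such that $\ell_\Phi=0$ for $\Phi=e^{-c\sigma/24}(\chi^*-\gamma\chi)$. The second assertion of Lemma~\ref{gronwall} now gives $\Phi(x)=0$ for every $x$.

Finally, put $\sigma=-2\pi i\tau$. Then $s=1/\tau$ and $t=-2\pi i(-1/\tau)$, which gives the stated formula.
\end{proof}

We also have $\chi(v,\tau+1)=e^{-2\pi ic/24}\chi(v,\tau)$. The relations in $SL_2(\Z)$, applied to $\chi(\one,\tau)\ne0$, give $\gamma^2=1$ and $\gamma^3e^{-2\pi ic/8}=1$. So $c\in4\Z$, and each $\chi(v,\tau)$ transforms with weight $\wt v$ and with a character of $SL_2(\Z)$ of order dividing $6$. This character does not depend on $v$.

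Let $C(V)$ be spanned by $L(-1)V$ and the vectors $a_{-1}b$ with $\wt a,\wt b>0$. It contains $C_2(V)$, and hence all $a_jb$ with $j\le-2$.

\begin{prop}\label{generators}
We have $V_n\subset C(V)$ for $n>\max(2,c/4)$.
\end{prop}

\begin{proof}
Let $n\ge3$ and suppose that $V_n\not\subset C(V)$. Choose $0\ne u\in V_n$ orthogonal to $C(V)$, and $v\in V_n$ with $(u,v)\ne0$. Since $u$ is orthogonal to $L(-1)V_{n-1}$ and $L(-2)V_{n-2}$, it is primary. Thus $Ru=u$.

We first show that
\begin{equation}\label{gap}
u(k-l)\colon V_k\to V_l\quad\text{is zero if }k+l<n.
\end{equation}
Let $a\in V_k$ and $b\in V_l$. By skew-symmetry and invariance of the form, $(b,u(k-l)a)$ is a linear combination of pairings $(a'_jb',u)$. Here $a'$ and $b'$ are obtained from $a$ and $b$ by applying powers of $L(1)$. If $a'_jb'$ has weight $n>k+l$, then $j\le-2$, and the pairing is zero. This proves \eqref{gap}.

For $0<\re z<\re t$, consider
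\begin{equation}\label{F}
F(z,\tau)=\sum_{m\in\Z}e^{-mz}\tr_Vu(m)v(-m)q^{L(0)-c/24}.
\end{equation}
In this region $\sum_{m\ne0}e^{-mz}/(1-q^m)=S_t(z)-1$. So \eqref{tm} and \eqref{recursion} give
\[
F(z,\tau)=\chi(\res_yS_t(y)Y(u,y)v,\tau)+\sum_{j\ge1}\frac{(-1)^j}{j!}S_t^{(j)}(z)\,\chi(u_jv,\tau).
\]
Thus $F$ extends to an elliptic function of $z$, with poles only in $2\pi i(\Z+\tau\Z)$. Since $S_t-\frac12$ is odd and $\chi(u_0v,\tau)=0$, its expansion at the origin is
\[
F(z,\tau)=\sum_{j\ge-1}\chi(u_jv,\tau)z^{-j-1}+O(z).
\]
These properties determine $F$, and $u_jv$ has weight $2n-j-1$. By Proposition~\ref{modular}, $SL_2(\Z)$ therefore permutes the three functions
\[
F_1=F(\pi i,\tau),\qquad F_2=F(t/2,\tau),\qquad F_3=F(t/2+\pi i,\tau)
\]
transitively, with weight $2n$ and up to sixth roots of unity. They are holomorphic on the upper half plane.

As $q\to0$, the function $q^{c/24}F$ tends to the vacuum matrix coefficient
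\[
e^{nz}(\one,Y(u,e^z)Y(Rv,1)\one)=(-1)^n(u,v)\frac{e^{nz}}{(e^z-1)^{2n}}.
\]
Indeed, the components of $Rv$ of weight less than $n$ do not contribute, by \eqref{gap} with $l=0$. Hence $F_1$ is nonzero and $O(q^{-c/24})$. It follows that $F_2$ and $F_3$ are nonzero too.

On the other hand, \eqref{F} gives
\[
F_2=\sum_{k,l\ge0}q^{(k+l)/2-c/24}\tr_{V_l}u(k-l)v(l-k),
\]
and $F_3$ is the same sum with signs $(-1)^{k-l}$. By \eqref{gap}, both are $O(q^{n/2-c/24})$.

Let $\Delta(\tau)$ be the cusp form of weight $12$. Then $(F_1F_2F_3)^{6}/\Delta(\tau)^{3n}$ is a nonzero $SL_2(\Z)$-invariant holomorphic function on the upper half plane, and it is $O(q^{3n-3c/4})$. Such a function cannot vanish at the cusp. Hence $n\le c/4$.
\end{proof}

\begin{thm}\label{main-zhu}
Let $V$ be a tame vertex operator algebra of CFT type with $\dim A(V)=1$. Then $V$ is finitely strongly generated and $C_2$-cofinite. In particular, every tame, rational and holomorphic vertex operator algebra of CFT type is $C_2$-cofinite.
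\end{thm}

\begin{proof}
By Proposition~\ref{generators}, the commutative algebra $V/C_2(V)$ is generated by the classes of vectors of weight at most $\max(2,c/4)$. Hence these vectors strongly generate $V$; see \cite[Section 2.1]{DGRZ}. Theorem~1 of \cite{DGRZ} states that a simple, finitely strongly generated vertex operator algebra of CFT type is $C_2$-cofinite if and only if its Zhu algebra is finite dimensional. It applies to $V$.
\end{proof}

\begin{rema}
By Corollary~\ref{examples}, Theorem~\ref{main-zhu} applies to every rational holomorphic vertex operator algebra which is a graded subquotient of a finitely strongly generated vertex superalgebra of CFT type or of a $\mathcal W_{1+\infty}$-algebra. When $V$ has other irreducible modules, the modular transforms of $F$ involve traces over them. We do not know an analogue of \eqref{gap} for these modules, and this is where our argument stops.
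\end{rema}

\appendix

\section{Three analytic lemmas}

\begin{lem}\label{markov}
Let $P$ be a polynomial of degree at most $d$ with values in a finite-dimensional normed space, and let $L\ge d^2$ be a positive integer. If $\|P(m)\|\le M$ for all integers $m$ with $|m|\le L$, then $\|P^{(j)}(0)\|\le2M$ for all $j\ge0$.
\end{lem}

\begin{proof}
Applying real linear functionals of norm one, we may assume that $P$ is real valued. Let $M'$ be the maximum of $|P|$ on $[-L,L]$. Markov's inequality \cite{BE} gives $|P'|\le(d^2/L)M'\le M'$ on this interval. Every point of the interval is within $1/2$ of an integer in it. So $M'\le M+M'/2$, that is, $M'\le2M$. Repeated use of Markov's inequality gives the result.
\end{proof}

As before, $\Sigma$ is the sector $|\arg\sigma|\le\pi/4$ and $\eta=\re\sigma$.

\begin{lem}\label{phragmen}
Let $F$ be holomorphic on $\re\sigma>0$ and let $\kappa>0$. If $|F(\sigma)|\le\exp(-e^{\kappa\eta})$ for all $\sigma\in\Sigma$ with $\eta$ sufficiently large, then $F=0$.
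\end{lem}

\begin{proof}
Put $G(\zeta)=F(1+\sqrt\zeta)$ for $\re\zeta\ge0$. For every $A>0$, the function $e^{A\zeta}G(\zeta)$ tends to zero at infinity in this closed half plane. By the maximum principle, it is bounded by the supremum of $|G|$ on the imaginary axis, which is independent of $A$. Letting $A\to\infty$ gives $G=0$.
\end{proof}

\begin{lem}\label{gronwall}
Let $\mathcal F_0,\mathcal F_1,\dots$ be finite nonempty sets of holomorphic functions on $\re\sigma>0$, and put
\[
M_k(\eta)=\max\{|F(\sigma)|\mid F\in\mathcal F_k,\ \sigma\in\Sigma,\ \re\sigma=\eta\}.
\]
Assume that there is a constant $C$ for which the following conditions hold:
\begin{enumerate}
\item $|F'(\sigma)|\le C(k+1)^2e^{-\eta}M_{k+1}(\eta)$ for $F\in\mathcal F_k$, $\sigma\in\Sigma$ and $\eta\ge3$.
\item For every $\varepsilon>0$ and all sufficiently large $\eta$, we have $M_k(\eta)\le(2(k+1)\eta)^{C(k+1)}\exp(e^{\varepsilon\eta})$ for all $k$.
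\end{enumerate}
Then every $F\in\mathcal F_0$ has a limit as $\sigma\to\infty$ in $\Sigma$. If all the functions in all the sets $\mathcal F_k$ tend to zero as $\sigma\to\infty$ in $\Sigma$, then $\mathcal F_0=\{0\}$.
\end{lem}

\begin{proof}
We integrate along rays from the origin, on which $|d\sigma|\le\sqrt2\,d\eta$. Put $\kappa=1/(16(C+1))$ and $K_n=\lceil e^{\kappa(n+1)}\rceil$. By (2) with $\varepsilon=\kappa/2$, for large $n$ we have
\begin{equation}\label{edge}
M_k(\eta)\le e^{kn/4}\qquad\text{if }K_{n-1}\le k\le K_n+1\text{ and }n\le\eta\le n+1.
\end{equation}
Let $B_n$ be the maximum of $1$ and the numbers $e^{-kn/4}M_k(\eta)$ with $k\le K_n$ and $n\le\eta\le n+1$. By \eqref{edge}, $e^{-kn/4}M_k(n)\le B_{n-1}$ for $k\le K_n$. Integrate (1) from $n$ to $\eta$, using \eqref{edge} again for $k=K_n+1$. For large $n$ we obtain
\[
B_n\le B_{n-1}+\sqrt2\,C(K_n+1)^2e^{-3n/4}B_n\le B_{n-1}+e^{-n/2}B_n.
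\]
So the $B_n$ are bounded by a constant $B$. Thus, for large $\eta$,
\begin{equation}\label{bounded}
M_k(\eta)\le Be^{k\eta/4}\qquad(k\le e^{\kappa\eta}).
\end{equation}
For $F\in\mathcal F_0$, condition (1) now gives $F'(\sigma)=O(e^{-3\eta/4})$ in $\Sigma$. This proves the first assertion.

For the second, fix a large $\eta$ and put $k=\lfloor e^{\kappa\eta}/2\rfloor$ and $\delta=e^{-3\eta/4}$. Let $j\le2k$ and $F\in\mathcal F_j$. By (1), the derivative of $F$ along a ray, with respect to $u=\re\sigma\ge\eta$, has absolute value at most $\delta e^{\eta-u}M_{j+1}(u)$. We claim that
\begin{equation}\label{forward}
M_j(u)\le2Be^{j\eta/4}e^{(j-k)(u-\eta)/2}\qquad(k\le j\le2k,\ u\ge\eta).
\end{equation}
For $j=2k$ this follows from \eqref{bounded}. If it holds for $j+1$, where $j\ge k$, then integration from $\eta$ to $u$ gives
\[
M_j(u)\le Be^{j\eta/4}+4\delta e^{\eta/4}Be^{j\eta/4}e^{(j-k)(u-\eta)/2}.
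\]
Since $4\delta e^{\eta/4}\le1$, the claim follows by descending induction.

Put $m_j=\sup_{u\ge\eta}M_j(u)$. By \eqref{forward}, $m_k\le2Be^{k\eta/4}$. All the functions tend to zero, so integration from infinity gives $m_j\le\delta m_{j+1}$ for $j<k$. Therefore
\[
M_0(\eta)\le\delta^km_k\le2Be^{-k\eta/2}\le\exp(-e^{\kappa\eta})
\]
for large $\eta$. Lemma~\ref{phragmen} completes the proof.
\end{proof}

\end{document}
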